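\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\TGF}{\ensuremath{\mathrm{TGF}}}
\newcommand{\GFo}{\ensuremath{\mathrm{GF}_1}}
\newcommand{\TGFo}{\ensuremath{\mathrm{TGF}_1}}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\TwoExp}{2\textsc{-ExpTime}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\bound}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof for one-dimensional guarded fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiero\'nski proved that the one-dimensional tri-guarded fragment, \TGFo, has doubly exponential models and is \TwoExp-complete. He also proved that its equality-free part and the one-dimensional guarded fragment, \GFo, have exponential models and are \NExp-complete. We give a simpler, self-contained proof of these results. The small model is made from three copies of a single finite substructure of a given model, each element standing in for a representative of its type in the next copy. The same lemma justifies a type elimination procedure, which gives the \TwoExp{} upper bound. Both lower bounds come from one guarded axiom that simulates bounded universal quantification.
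\end{abstract}

\section{Introduction}

In the \emph{guarded fragment}, \GF, of Andr\'eka, van Benthem and N\'emeti \cite{ABN98}, every block of quantifiers is relativised by an atom. Gr\"adel \cite{Gra99} established its finite model property and the \TwoExp-completeness of its satisfiability problem. The \emph{tri-guarded fragment}, \TGF{} \cite{Kaz06,RS18}, waives the guard for subformulas with at most two free variables. It therefore also contains the two-variable fragment, \FOt, but it is undecidable with equality \cite{RS18}.

A formula is \emph{one-dimensional} \cite{HK14} if no maximal block of like quantifiers in it leaves more than one variable free. Kiero\'nski \cite{Kie19} imposed this condition on \GF{} and \TGF, obtaining the logics \GFo{} and \TGFo. His main results, for signatures without constants, are collected in Table~\ref{tab}. We reprove all of them, including the lower bounds, as Theorems~\ref{t:fmp} and~\ref{t:comp}. His further results on constants, uniform formulas, loose guards and guarded negation are outside our scope.

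\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
logic & bound on model size & satisfiability\\ \hline
\TGFo{} with equality & doubly exponential & \TwoExp-complete\\
\TGFo{} without equality & exponential & \NExp-complete\\
\GFo{} with or without equality & exponential & \NExp-complete\\ \hline
\end{tabular}
\caption{The results of \cite{Kie19} reproved here.}\label{tab}
\end{table}

The original proof, the only one we know of, adapts the construction of Gr\"adel, Kolaitis and Vardi for \FOt{} \cite{GKV97}. It sets aside a court of elements that supply witnesses to the kings, and copies a witness structure for each type and each conjunct. It then attaches these copies to the court and to one another in separate rounds. The exponential bounds need two further operations that double a model. The \TwoExp{} bound uses an alternating algorithm with a counter, justified by making its runs uniform and building a second, possibly infinite, model.

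We need none of these devices, because we never take the witnesses apart. Suppose that a finite structure $\str S$ satisfies the universal part of the formula, and that each type realised in $\str S$ has \emph{one} realisation with witnesses. We cover at most $3|S|$ points by isomorphic copies of the whole of $\str S$, so that each point is such a realisation in one of the copies. Gluing the copies gives a model (Lemma~\ref{l:three}). For the size bounds we cut $\str S$ out of a given model, and for the algorithm we find it by type elimination. The lower bounds are shortened as well. The reduction for \NExp{} takes a few lines, and the one for \TwoExp{} needs no axioms saying that configurations are well formed.

Several ingredients are borrowed. Kings, the cyclic order on three sets of elements, and the completion of undefined pairs come from \cite{GKV97}. Types over the kings, the nondeterministic version of Scott's normal form \cite{Sco62}, and the use of two kings as binary digits come from \cite{Kie19}. Letting an outside element imitate a chosen element of a whole structure resembles the use of \emph{entry elements} by Kiero\'nski and Rudolph \cite{KR21}. Type elimination goes back to Pratt \cite{Pra79}. Propagating a predicate to all tuples of digits is a familiar device in lower bounds; \cite{Kie19} does it by permutations, and we do it by shifts. Our contribution is Lemma~\ref{l:three} and the short derivation of all the bounds.

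The finite model property is now also known for full \TGF{} with equality excluded or restricted \cite{KR21,KRS26}. Fiuk \cite{Fiu26} has given a simple probabilistic proof for \GF{} and equality-free \TGF. These results give doubly exponential models and do not allow free use of equality in \TGF, so they do not imply the results in Table~\ref{tab}.

Our upper bounds use no outside results. The lower bounds start from two classical ones:
\begin{itemize}
\item \TwoExp{} equals alternating exponential space \cite{CKS81}.
\item Satisfiability of relational, equality-free sentences $\exists\bar v\,\forall\bar u\,\psi$ with $\psi$ quantifier-free (the Bernays--Sch\"onfinkel class) is \NExp-hard \cite{Lew80}.
\end{itemize}

\section{Preliminaries}

As in \cite{Kie19}, signatures consist of relation symbols of positive arity. A structure $\str A$ has domain $A$, and substructures are always induced. Two structures \emph{agree} if they induce the same relations on the intersection of their domains. The length $|\phi|$ of a formula counts occurrences of symbols.

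The \emph{$1$-type} of $a\in A$ is the set of symbols $R$ for which $R(a,\dots,a)$ holds. For $K\subseteq A$, the \emph{$K$-type} of $a$ is the set of relational atoms with arguments in $K\cup\{x\}$ that are true for $x=a$. It determines the $1$-type of $a$ and, if $a\notin K$, the substructure on $K\cup\{a\}$. Over the signature of a formula of length $n$ there are at most $2^n$ $1$-types and at most $2^{n(|K|+1)^n}$ $K$-types.

Both logics contain all atoms, including equalities, and are closed under Boolean connectives. Quantifiers are introduced by the following rules. The logic \GFo{} has only the first rule, and \TGFo{} has both.
\begin{itemize}
\item From $\psi$ form $\exists\bar y\,(\gamma\wedge\psi)$ and $\forall\bar y\,(\gamma\to\psi)$. Here the \emph{guard} $\gamma$ is an atom containing all free variables of $\psi$, and at most one variable of $\gamma$ lies outside $\bar y$.
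\item From $\psi$ with free variables among $x,y$ form $\exists y\,\psi$ and $\forall y\,\psi$.
\end{itemize}

\section{Finite model property}

A sentence is in \emph{normal form} if it is
\begin{equation}\label{e:nf}
\phi_\forall\;\wedge\;\forall x\,\exists\bar y\,\theta(x,\bar y),
\end{equation}
where $\phi_\forall$ is a conjunction of \emph{guarded conjuncts} $\forall\bar x\,(\gamma\to\psi)$ and \emph{binary conjuncts} $\forall xy\,\psi$. The formulas $\theta$ and $\psi$ are quantifier-free, and $\gamma$ is an atom containing every variable of $\bar x$. No guard is required for $\theta$. The following standard lemma is proved in the Appendix.

\begin{lemma}\label{l:nf}
A nondeterministic polynomial-time procedure turns any \TGFo{} formula $\phi_0$ into a normal form sentence. If $\phi_0$ is satisfiable then so is some output, and $\phi_0$ is satisfiable in every model of every output. The procedure does not introduce equality, and for $\phi_0$ in \GFo{} it produces no binary conjuncts.
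\end{lemma}

\begin{theorem}\label{t:fmp}
A satisfiable formula has a model whose size, as a function of the length of the formula, is at most
\begin{enumerate}
\item[(i)] doubly exponential, for \TGFo{} with equality;
\item[(ii)] exponential, for \TGFo{} without equality;
\item[(iii)] exponential, for \GFo{} with or without equality.
\end{enumerate}
\end{theorem}

By Lemma~\ref{l:nf} it suffices to consider a sentence $\phi$ of the form (\ref{e:nf}). Let $n=|\phi|$. Call a structure \emph{legal} if it satisfies $\phi_\forall$. Call an element $a$ \emph{served} in a structure if $\theta(a,\bar b)$ holds there for some tuple $\bar b$ of \emph{witnesses}. A model of $\phi$ is thus a legal structure in which every element is served. Legality passes to substructures, and being served passes to extensions.

\step{Kings.}
Two $1$-types, possibly equal, are \emph{compatible} if they are the $1$-types of the two elements of some legal two-element structure. A \emph{king} is an element whose $1$-type is not compatible with itself. Note that this depends only on the $1$-type and on $\phi$. Distinct elements of a legal structure have compatible $1$-types. Hence a king of a legal structure is the only element with its $1$-type, and there are at most $2^n$ kings.

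\step{Gluing.}
The next lemma is the only place in the construction where the shape of $\phi_\forall$ matters.

\begin{lemma}\label{l:glue}
Consider a family of legal structures such that
\begin{enumerate}
\item[(a)] any two members agree,
\item[(b)] all members have the same set of kings, and
\item[(c)] any two different $1$-types realised in the family are compatible.
\end{enumerate}
Then some legal structure on the union of the domains has every member as a substructure.
\end{lemma}

\begin{proof}
By (a), each element has a well-defined $1$-type. Suppose that two elements $a,b$ lie in no common member. By (b) neither is a king, so their $1$-types are compatible if they are equal, and by (c) also if they differ. For each such pair, add to the family one legal structure on $\{a,b\}$ with these $1$-types. It meets any other member in at most one element, so (a) still holds.

Now let a relational atom be true if it is true in some member. By (a), every member is a substructure of the result. An assignment violating a conjunct of $\phi_\forall$ would take at most two values, or would take all its values in one true relational atom. In both cases the values lie in a single member, which is impossible because members are legal.
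\end{proof}

\step{Three copies.}
A \emph{seed} is a finite, nonempty, legal structure in which every realised $K$-type is the $K$-type of a served element, where $K$ is its set of kings.

\begin{lemma}\label{l:three}
If $\str S$ is a seed, then $\phi$ has a model with at most $3|S|$ elements.
\end{lemma}

\begin{proof}
For each $s\in S$ choose a served element $r(s)$ with the same $K$-type. If $s$ is a king then $r(s)=s$; otherwise $r(s)$ is not a king. Let $\str S_0,\str S_1,\str S_2$ be copies of $\str S$ that share $K$ and are otherwise disjoint. Indices are taken modulo $3$, and $s_j$ denotes the copy of $s$ in $\str S_j$. For all $s\in S$ and all $j$, define
\[
\str S[s,j]\;:=\;\str S_{j+1}\text{ with the element } r(s)_{j+1}\text{ renamed to } s_j .
\]
If $s$ is a king, this changes nothing. Otherwise $s_j\notin S_{j+1}$, so the renaming is injective. Thus $\str S[s,j]$ is a copy of $\str S$, with kings $K$, in which $s_j$ is served. Since $r$ preserves $K$-types, any element $u_i$ of $\str S[s,j]$ has there the $K$-type that $u$ has in $\str S$.

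Being copies of $\str S$ over $K$, these structures satisfy (b) and (c) of Lemma~\ref{l:glue}. To check (a), take $\str S[s,j]$ and $\str S[t,l]$ with $(s,j)\ne(t,l)$.
\begin{itemize}
\item Suppose $j=l$. Then $s\neq t$, so neither structure contains the element that the other has brought in from outside $S_{j+1}$. On their common part both coincide with $\str S_{j+1}$.
\item Suppose $j\ne l$. By symmetry we may assume $l=j+1$. The two domains lie within $S_{j+1}\cup\{s_j\}$ and $S_{j+2}\cup\{t_{j+1}\}$, so their common part lies within $K\cup\{t_{j+1}\}$. The structures agree on $K$. If $t_{j+1}$ is common to them, it has the $K$-type of $t$ in both.
\end{itemize}
Lemma~\ref{l:glue} now gives a legal structure on $S_0\cup S_1\cup S_2$ extending every $\str S[s,j]$. Each of its elements $s_j$ is served, already within $\str S[s,j]$.
\end{proof}

\step{Proof of (i).}
Let $\str A\models\phi$, and let $K$ be its set of kings. Pick one element of each $K$-type realised in $\str A$, together with a tuple of witnesses for it. Every king is picked, since no other element has its $K$-type. The substructure on all these elements is therefore a seed. It has at most $n$ elements for each $K$-type, so by Lemma~\ref{l:three} the sentence $\phi$ has a model of size at most
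\begin{equation}\label{e:size}
3n\cdot 2^{\,n(|K|+1)^n}.
\end{equation}
As $|K|\le 2^n$, this is doubly exponential in $n$.

\step{Proof of (ii) and (iii).}
In these cases $\str A$ has no kings, so (\ref{e:size}) becomes $3n\cdot2^n$. To see this, take $a\in A$. The substructure on $\{a\}$ is legal, and we need a legal structure on two elements, both with the $1$-type of $a$.

If $\phi$ has no equality, make each relation $R$ on the two elements full or empty according to whether $R(a,\dots,a)$ holds. Every atom then has, under every assignment, the value it has at $(a,\dots,a)$. If $\phi$ has no binary conjuncts, take two disjoint copies of the substructure on $\{a\}$. A guard can then be true only within one copy. Either way the result is legal. \qed

\section{Complexity}

\begin{theorem}\label{t:comp}
Satisfiability, which by Theorem~\ref{t:fmp} coincides with finite satisfiability, is
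\begin{enumerate}
\item[(i)] \TwoExp-complete for \TGFo{} with equality;
\item[(ii)] \NExp-complete for \TGFo{} without equality;
\item[(iii)] \NExp-complete for \GFo{} with or without equality.
\end{enumerate}
\end{theorem}

\bound{Upper bound in (i).}
The procedure of Lemma~\ref{l:nf} has at most exponentially many outputs, so it suffices to test a normal form sentence $\phi$ of length $n$. We first compute compatibility by listing all two-element structures. We then go through all pairs $(\Theta,\str K)$, where $\Theta$ is a set of $1$-types any two different members of which are compatible, and $\str K$ is a possibly empty structure with at most $2^n$ elements.

A \emph{piece} for $(\Theta,\str K)$ is a nonempty legal extension of $\str K$ by at most $n$ elements that has $K$ as its set of kings and realises only $1$-types from $\Theta$. List all pieces, up to renaming the elements outside $K$, and apply the following rule for as long as possible:
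\begin{quote}
delete a piece if it realises a $K$-type that no served element of any listed piece has.
\end{quote}
Accept if for some $(\Theta,\str K)$ the final list is nonempty.

Each $\Theta$, each $\str K$ and each piece is described by $2^{O(n^2)}$ bits, so there are doubly exponentially many of them. Legality, $K$-types and served elements of a piece can be determined in exponential time. The algorithm thus runs in doubly exponential time.

Suppose that it accepts. Make the surviving pieces disjoint outside $K$ and glue them by Lemma~\ref{l:glue}. Since the rule no longer applies, the result is a seed. By Lemma~\ref{l:three}, $\phi$ is satisfiable.

Conversely, let $\str A\models\phi$. Let $\Theta$ be its set of $1$-types and $\str K$ the substructure on its kings. Consider the pieces that embed into $\str A$ over $K$. Every $a\in A$ is served in such a piece, namely the one formed by $K$, $a$ and a tuple of witnesses for $a$. So these pieces exist, and every $K$-type realised in one of them belongs to a served element of one of them. Hence none of them can be the first to be deleted, and the algorithm accepts.

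\bound{Lower bound in (i).}
Both reductions use bounded quantifiers. Let $\psi(\bar v,\bar u)$ be quantifier-free, where $\bar u=u_1,\dots,u_l$, and let $V$ be a nonempty set of variables from $\bar v$. The formula $(\forall\bar u\in V)\,\psi$ says that $\psi$ holds whenever each $u_i$ takes the value of some variable in $V$.

\begin{lemma}\label{l:shift}
Fix $v\in V$ and a fresh symbol $G$. Satisfiability of a sentence is unaffected if a positive occurrence of $(\forall\bar u\in V)\,\psi$ in it is replaced by the atom $G(\bar v,v,\dots,v)$ and the following \GFo{} sentence is added as a conjunct:
\begin{equation}\label{e:shift}
\forall\bar v\bar u\,\Big(G(\bar v,\bar u)\to\psi(\bar v,\bar u)\wedge\bigwedge_{v'\in V}G(\bar v,u_2,\dots,u_l,v')\Big).
\end{equation}
\end{lemma}

\begin{proof}
Any tuple in $V^l$ is reached from $(v,\dots,v)$ by $l$ shifts. So under (\ref{e:shift}) the atom implies the formula it replaces. Conversely, in any structure let $G(\bar v,\bar u)$ hold just when $(\forall\bar u\in V)\,\psi$ holds at $\bar v$ and each $u_i$ has the value of some variable in $V$. Then (\ref{e:shift}) is true, and the atom is equivalent to the formula it replaces.
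\end{proof}

Fix an alternating Turing machine that accepts a \TwoExp-hard language in exponential space. On a nonempty input $w$ it stays within the cells $0,\dots,2^m-1$, where $m$ is polynomial in $|w|$ and $2^m>|w|+1$. We make the usual assumptions that all computations halt and that every non-halting configuration has a $0$-successor and a $1$-successor.

Write configurations as words of length $2^m$ over an alphabet $\Delta$ consisting of the tape symbols and the pairs (state, tape symbol). There are functions $f_0,f_1\colon\Delta^3\to\Delta$ such that letter $p$ of the $d$-successor of a reachable non-halting configuration is $f_d$ of its letters $p-1,p,p+1$, counted modulo $2^m$. Let $a_0\dots a_{|w|-1}$ be the first $|w|$ letters of the initial configuration. Its remaining letters are the blank $\Box$.

We use unary symbols $Z,O,N_0,N_1$, and an $(m+1)$-ary symbol $P_a$ for each $a\in\Delta$. An $m$-tuple $\bar u$ denotes the number whose $i$-th binary digit is the truth value of $O(u_i)$. The conditions ``$\bar u=p$'', ``$\bar u\ge p$'' and ``$\bar t=\bar s+1$'' (modulo $2^m$) have quantifier-free definitions of polynomial length. The atom $P_a(x,\bar u)$ is meant to say that configuration $x$ has letter $a$ at position $\bar u$, and $N_d(x)$ asks for the $d$-successor of $x$. Put
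\begin{align*}
\mathit{bits}&:=Z(z)\wedge\neg O(z)\wedge O(o),\\
\mathit{init}&:=\bigwedge_{p<|w|}\big(\bar u=p\to P_{a_p}(x,\bar u)\big)\wedge\big(\bar u\ge|w|\to P_\Box(x,\bar u)\big),\\
\mathit{step}_d&:=\big(\bar t=\bar s+1\wedge\bar u=\bar t+1\big)\to{}\\
&\qquad\bigwedge_{a,b,c\in\Delta}\big(P_a(x,\bar s)\wedge P_b(x,\bar t)\wedge P_c(x,\bar u)\to P_{f_d(a,b,c)}(y,\bar t)\big).
\end{align*}
For a letter $a$ carrying a universal, existential or rejecting state, let $\rho_a(x)$ be $N_0(x)\wedge N_1(x)$, $N_0(x)\vee N_1(x)$ or $\bot$, respectively. Take the conjunction of the following sentences, over all such $a$ and $d=0,1$:
\begin{gather}
\forall xy\,\big(Z(x)\wedge Z(y)\to x=y\big)\wedge\forall xy\,\big(O(x)\wedge O(y)\to x=y\big),\label{e:1}\\
\exists xzo\,\big([(\forall\bar u\in\{z,o\})\,\mathit{init}]\wedge\mathit{bits}\big),\label{e:2}\\
\forall x\,\big(N_d(x)\to\exists yzo\,([(\forall\bar s\bar t\bar u\in\{z,o\})\,\mathit{step}_d]\wedge\mathit{bits})\big),\label{e:3}\\
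\forall x\bar u\,\big(P_a(x,\bar u)\to\rho_a(x)\big).\label{e:4}
\end{gather}
Apply Lemma~\ref{l:shift} to the formulas in square brackets, with $\bar v=x,z,o$ in (\ref{e:2}) and $\bar v=x,y,z,o$ in (\ref{e:3}). The new atoms guard the existential blocks, so the result is a \TGFo{} sentence of polynomial length. It remains to show that (\ref{e:1})--(\ref{e:4}) have a model exactly when $w$ is accepted.

Call a reachable configuration \emph{winning} if the machine accepts from it. If $w$ is accepted, take as domain the digits $0,1$ and the winning configurations. Let $Z=\{0\}$ and $O=\{1\}$, and give each $P_a$ its intended meaning on configurations and tuples of digits. Let $N_d$ hold of the non-halting configurations whose $d$-successor is winning. This structure satisfies (\ref{e:1})--(\ref{e:4}).

Conversely, take any model. By (\ref{e:1}) and (\ref{e:2}), exactly one pair $(z,o)$ satisfies $\mathit{bits}$. Call a reachable configuration \emph{covered} if some element $e$ satisfies $P_a(e,\bar p)$ whenever the configuration has letter $a$ at position $\bar p\in\{z,o\}^m$. It does not matter if $e$ satisfies other such atoms too. By (\ref{e:2}), the initial configuration is covered. By (\ref{e:4}), no covered configuration is rejecting. By (\ref{e:4}) and (\ref{e:3}), a covered universal configuration has both successors covered, and a covered existential one has at least one. Since all computations halt, induction on the height of the computation tree shows that every covered configuration is winning. So $w$ is accepted.

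\bound{Upper bounds in (ii) and (iii).}
Run the procedure of Lemma~\ref{l:nf} to get a sentence $\phi$ of length $n$. Guess a structure with at most $3n\cdot2^n$ elements, and evaluate $\phi$ in it by trying all assignments. Arities and numbers of variables are at most $n$, so this takes time $2^{O(n^2)}$. The test is complete by the proof of Theorem~\ref{t:fmp}.

\bound{Lower bounds in (ii) and (iii).}
Let $\exists\bar v\,\forall\bar u\,\psi$ be an equality-free Bernays--Sch\"onfinkel sentence. We may assume that both blocks are nonempty. Let $V$ consist of all the variables $\bar v$. The sentence is satisfiable if and only if $\exists\bar v\,(\forall\bar u\in V)\,\psi$ is, because a model of the latter can be restricted to the values of $\bar v$. By Lemma~\ref{l:shift}, this holds if and only if the conjunction of $\exists\bar v\,G(\bar v,v,\dots,v)$ and (\ref{e:shift}) is satisfiable. That conjunction is an equality-free sentence of \GFo, and hence also of \TGFo. \qed

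\appendix
\section{Normal form (Lemma~\ref{l:nf})}

Rewrite universal quantifiers by means of existential ones and negation, and drop vacuous quantifiers. While quantifiers remain, take an innermost subformula $\chi=\exists\bar y\,\eta$ formed by one of the two quantifier rules. Here $\eta$ is quantifier-free. It is either of the form $\gamma\wedge\psi$ with a guard $\gamma$, or has at most two variables.
\begin{itemize}
\item If $\chi$ has a free variable $x$, replace it by $P(x)$ for a fresh symbol $P$. Record the sentences $\forall x\exists\bar y\,(P(x)\to\eta)$ and $\forall x\bar y\,(\eta\to P(x))$.
\item If $\chi$ is a sentence, guess its truth value and replace it by $\top$ or $\bot$. Record $\forall x\exists\bar y\,\eta$ (with $x$ fresh) or $\forall\bar y\,(\eta\to\bot)$, respectively.
\end{itemize}
In both cases the recorded sentences say exactly that $\chi$ is equivalent to its replacement. The replacement has no new free variables, so the surrounding guards remain guards. Each recorded universal sentence is a guarded conjunct if $\chi$ came from the first rule, since $\gamma\wedge\psi\to\xi$ can be written as $\gamma\to(\psi\to\xi)$. Otherwise it is a binary conjunct, possibly after adding a dummy variable.

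When only a quantifier-free formula $\eta(\bar z)$ is left, record $\forall x\exists\bar z\,\eta$ with $x$ fresh. Finally, merge all recorded sentences $\forall x\exists\bar y_i\,\theta_i$ into $\forall x\exists\bar y_1\bar y_2\dots\bigwedge_i\theta_i$, renaming the tuples $\bar y_i$ apart. Output the conjunction of this sentence and the recorded universal ones.

Each $\eta$ is removed from the formula and recorded at most twice, so the output has length $O(|\phi_0|)$. In any model of the output every replacement is an equivalence, so $\phi_0$ holds there under some assignment. A model of $\phi_0$ expands to a model of some output: interpret each $P$ as the formula it replaces, and make the correct guesses. No equality is introduced, and binary conjuncts arise only from the second quantifier rule. \qed

\end{document}
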